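\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\mrm}[1]{\mathrm{#1}}
\newcommand{\TFAB}{\mathrm{TFAB}_\omega}
\newcommand{\Graphs}{\mathrm{Graphs}_\omega}
\newcommand{\Linf}{\mathfrak{L}_{\omega_1,\omega}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\K}{\mathbf{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\begin{abstract}
Paolini and Shelah proved that countable torsion-free abelian groups are Borel complete, and then that countable graphs are $\Linf$-interpretable in them. We prove that no Borel reduction of graphs to abelian groups is functorial. In fact, every Borel functor from countable graphs to countable modules over a countable ring is constant, up to isomorphism, on a Borel complete family of graphs. This is sharp in two ways. A variety of groups is functorially Borel complete if and only if it is non-abelian, and a Borel class and all its finite jumps reduce functorially to abelian groups if and only if its isomorphism relation is Borel. We also prove that quasi-isomorphism of countable torsion-free abelian groups is a complete analytic equivalence relation.
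\end{abstract}

\title[Abelian groups are not functorially Borel complete]{Abelian groups are not functorially Borel complete and quasi-isomorphism is a complete analytic equivalence relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Friedman and Stanley \cite{FS} conjectured that the space $\TFAB$ of torsion-free abelian groups with domain $\omega$ is Borel complete. Paolini and Shelah proved this in \cite{PS}. In \cite{PS2} they showed that their reduction can be undone by formulas: a graph is $\Linf$-interpretable in the group which codes it. This leaves the question of whether the coding itself can be done by formulas or, equivalently, by a Borel functor. We show that it cannot, whatever the construction and whatever the ring of scalars. Our results are as follows (the terminology is explained below).

\begin{theorem}\label{main}
$\TFAB$ is not functorially Borel complete. More strongly, let $F$ be one of the following:
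\begin{enumerate}[(1)]
\item a Borel functor from $\Graphs$ to the $R$-modules with domain $\omega$, where $R$ is a countable ring;
\item a functor from finite or countable graphs and their embeddings to $R$-modules which preserves direct limits of $\omega$-chains, where $R$ is any ring.
\end{enumerate}
Then there is a Borel reduction $\mathbf{B}$ of graph isomorphism to itself such that the modules $F(\mathbf{B}(\Gamma))$, for $\Gamma \in \Graphs$, are all isomorphic.
\end{theorem}

\begin{theorem}\label{sharp}
\begin{enumerate}[(1)]
\item A variety of groups is functorially Borel complete if and only if it contains a non-abelian group.
\item For a Borel class $\K$ the following are equivalent:
\begin{enumerate}[(a)]
\item isomorphism on $\K$ is Borel;
\item each of $\K, \K^+, \K^{++}, \dots$ reduces functorially to $\TFAB$;
\item $\K^{+++}$ reduces functorially to the modules over some countable ring.
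\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{quasi}
Quasi-isomorphism on $\TFAB$ is a complete analytic equivalence relation. More strongly, for every analytic equivalence relation $E$ on $2^\omega$ there is a Borel map $x \mapsto G_x \in \TFAB$ such that:
$$x E y \;\Leftrightarrow\; G_x \text{ is quasi-isomorphic to } G_y \;\Leftrightarrow\; G_x \text{ embeds into } G_y.$$
\end{theorem}

By a \emph{Borel class} we mean an isomorphism-invariant Borel set of structures with domain $\omega$ in a countable language, such as the class $\Graphs$ of graphs. The \emph{jump} $\K^+$ of $\K$ consists of the structures which are partitioned by a new equivalence relation into infinitely many copies of members of $\K$ (cf.\ \ref{def_sum}). A Borel reduction has to send isomorphic structures to isomorphic structures, but it need not act on the isomorphisms. Asking that it does so leads to the following notion, studied by Lupini \cite{Lup}.

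\begin{definition}
Let $\K$ and $\K'$ be Borel classes. A \emph{Borel functor} $F : \K \to \K'$ assigns in a Borel way a structure $F(X) \in \K'$ to each $X \in \K$ and an isomorphism $F(X) \to F(Y)$ to each isomorphism $X \to Y$, respecting composition. It is a \emph{functorial reduction} if $F(X) \cong F(Y)$ implies $X \cong Y$. We say that $\K'$ is \emph{functorially Borel complete} if $\Graphs$ reduces functorially to $\K'$.
\end{definition}

By work of Harrison-Trainor, Miller and Montalb\'an \cite{HTMM} and of Chen \cite{Chen}, Borel functors are the same as $\Linf$-interpretations. For Mekler's nilpotent groups of class two \cite{Mekler} there are interpretations in both directions: the group is defined from the graph, and the graph is recovered from the group. For abelian groups \cite{PS2} supplies the second direction, and Theorem~\ref{main} excludes the first.

\begin{corollary}
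Suppose that $\Theta$ is an $\Linf$-interpretation which defines an infinite abelian group $\Theta(\Gamma)$ in each $\Gamma \in \Graphs$. Then $\Theta(\Gamma) \cong \Theta(\Gamma')$ for some $\Gamma \not\cong \Gamma'$. In particular, no interpretation is a right inverse to the interpretation of \cite{PS2}, even up to isomorphism.
\end{corollary}

Since the ring is arbitrary, it does not help to add countably many named subgroups or endomorphisms, or to use graded groups or chain complexes. Notice also that there is no shortage of automorphisms on the abelian side, as $\Sym(\omega)$ acts faithfully on $\mathbb{Z}^{(\omega)}$. Clause (2) of Theorem~\ref{main} needs no definability or cardinality assumption. It should be compared with Prze\'zdziecki's almost full embedding of graphs into abelian groups \cite{Prz}, whose values on countable graphs are in general uncountable.

These results account for a feature of the history of the conjecture. The partial results of Hjorth \cite{Hj}, Downey and Montalb\'an \cite{DM}, and Shelah and Ulrich \cite{SU} rest on groups attached canonically to labelled graphs or trees. The full solution \cite{PS} relies instead on an auxiliary generic structure, to which permutations are lifted by making choices. For other proofs and extensions to modules see Laskowski and Ulrich \cite{LU, LU2} and Crittenden and Harrison-Trainor \cite{CHT}. Theorem~\ref{main} shows that such choices can never be made coherently in a Borel way. The implication from (a) to (b) in Theorem~\ref{sharp}(2) is a functorial form of Hjorth's theorem, and our proof of it follows ideas from \cite{Hj, SU}. What is new is the converse, which locates the point where functorial methods stop. Some jump is needed in (c), since $\TFAB$ reduces functorially to itself.

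The proof of Theorem~\ref{main} decomposes the values of $F$ on certain graphs into direct summands, each of which depends on a finite configuration only. The summands are analogues of the cross-effects of Eilenberg and Mac Lane \cite{EM}. The classical decomposition uses retractions, and a proper embedding has no retraction among embeddings. The main point is that it may have one among \emph{infinite integer combinations} of embeddings, and that such combinations act on the values of $F$.

We turn to Theorem~\ref{quasi}. Torsion-free abelian groups $G$ and $G'$ are \emph{quasi-isomorphic} if there are homomorphisms $f : G \to G'$ and $g : G' \to G$ and an integer $n \geq 1$ such that $gf$ and $fg$ are multiplication by $n$. Equivalently, $G'$ is isomorphic to a subgroup of $G$ containing $nG$ for some $n \geq 1$. J\'onsson \cite{Jon} introduced this relation to restore uniqueness of direct decompositions in finite rank. There it is a countable Borel equivalence relation, whose complexity was studied by Thomas \cite{Thomas} and Coskey \cite{Coskey}. By Theorem~\ref{quasi}, in infinite rank it is strictly more complex than isomorphism, and by \cite{KL} it is not Borel reducible to the orbit relation of any Polish group action. The theorem also applies to every analytic equivalence relation between quasi-isomorphism and bi-embeddability. The case of bi-embeddability is due to Calderoni and Thomas \cite{CT}, and pure embeddability is treated in \cite{PS2}. The idea that isomorphism up to bounded distortion can be complete analytic comes from Ferenczi, Louveau and Rosendal \cite{FLR}. See \cite{GNP, Dai} for recent results of this kind on ultrametric spaces and procountable groups.

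Section~\ref{S2} collects the tools. Theorems~\ref{main}, \ref{sharp} and \ref{quasi} are proved in Sections~\ref{S3}, \ref{S4} and \ref{S5}, respectively. The construction from \cite{PS} is not used.

\section{Interpretations, sums and forests}\label{S2}

Languages are countable and relational, with operations replaced by their graphs.

\begin{notation}
For finite tuples $\bar a \in X$ and $\bar b \in Y$ of the same length we define $(X, \bar a) \equiv_\alpha (Y, \bar b)$ by induction on $\alpha$. It means that $\bar a$ and $\bar b$ satisfy the same atomic formulas, and that for all $\gamma < \alpha$ and $a \in X$ there is $b \in Y$ with $(X, \bar a a) \equiv_\gamma (Y, \bar b b)$, and vice versa. We omit $X$ and $Y$ when they are clear. A map $f : X \to Y$ is \emph{$\alpha$-elementary} if $\bar a \equiv_\alpha f(\bar a)$ for all finite $\bar a \in X$. We write $X \preccurlyeq_\alpha Y$ if $X \subseteq Y$ and the inclusion is $\alpha$-elementary.
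\end{notation}

\begin{fact}\label{standard}
\begin{enumerate}[(1)]
\item Tuples which are $\equiv_\alpha$-equivalent satisfy the same $\Linf$-formulas of quantifier rank at most $\alpha$, and $\equiv_\alpha$ is Borel for $\alpha < \omega_1$ (see \cite[Ch.~3]{Hodges} and \cite[Ch.~12]{Gao}).
\item Isomorphism on a Borel class is Borel if and only if it coincides on that class with $\equiv_\alpha$ for some $\alpha < \omega_1$ (see \cite[Sec.~12.2]{Gao}).
\item Isomorphism on $\Graphs$ is not Borel \cite{FS}.
\item The class of all structures with domain $\omega$ in a finite language reduces functorially to $\Graphs$ (see \cite[Theorem~5.5.1]{Hodges}).
\end{enumerate}
\end{fact}

An \emph{$\Linf$-interpretation} $\Theta$ on a class $\K$ is a countable list of $\Linf$-formulas without parameters. In each $X \in \K$ they define sets of finite tuples $\delta_k(X)$, for $k < \omega$, an equivalence relation on the disjoint union of these sets, and the relations of a structure $\Theta(X)$ on the quotient. The same formulas apply to isomorphic copies of members of $\K$.

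\begin{fact}[{\cite{Chen}, extending \cite{HTMM}}]\label{chen}
For every Borel functor $F : \K \to \K'$ there is an $\Linf$-interpretation $\Theta$ on $\K$ such that $\Theta(X) \cong F(X)$ for all $X \in \K$.
\end{fact}

Conversely, an interpretation with infinite values gives a Borel functor, by listing the equivalence classes in order of first appearance. We always move countably infinite structures to the domain $\omega$ in this way, without further comment.

\begin{definition}\label{def_sum}
Let $D$ be a structure and let $X_d$, for $d \in D$, be structures in a language disjoint from that of $D$. The \emph{sum} $\sum_{d \in D} X_d$ has domain $\{(d, a) : d \in D, a \in X_d\}$. It carries the relations of the $X_d$, holding only inside the summands, the equivalence relation of lying in the same summand, and the relations of $D$ pulled back along $(d, a) \mapsto d$. The jump $\K^+$ is the Borel class of copies of sums of members of $\K$ over a countably infinite set without structure.
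\end{definition}

Thus $\K^{++}$ consists of the copies of sums of members of $\K$ over an equivalence relation with infinitely many classes, all infinite.

\begin{claim}\label{sum}
Let $X = \sum_{d \in D} X_d$ and $Y = \sum_{d \in D'} Y_d$, where all the summands of $X$ and $Y$ are $\equiv_\alpha$-equivalent. Let $f : D \to D'$ be such that every finite restriction of $f$ extends to an isomorphism $D \to D'$, and $X_d \preccurlyeq_\alpha Y_{f(d)}$ for all $d \in D$. Then $(d, a) \mapsto (f(d), a)$ is $\alpha$-elementary.
\end{claim}

\begin{proof}
Let $\bar a \in X$ have image $\bar b$. Choose an isomorphism $g : D \to D'$ agreeing with $f$ on the indices which occur in $\bar a$. For every $d \in D$, the summand $X_d$ with the part of $\bar a$ lying in it is $\equiv_\alpha$-equivalent to $Y_{g(d)}$ with the corresponding part of $\bar b$. For a fixed $g$, this property of a pair of tuples implies $\bar a \equiv_\alpha \bar b$, by induction on $\alpha$: we answer an element of $X_d$ in $Y_{g(d)}$, and vice versa.
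\end{proof}

The rest of this section is needed only in Sections~\ref{S4} and \ref{S5}. It is the classical coding of subspaces by divisibility, as in \cite{Hj, DM, SU}, with a weight added at the prime $2$. We write $\mathbb{Z}_{(p)}$ for the localization of $\mathbb{Z}$ at $p$ and $\nu$ for the $2$-adic valuation on $\mathbb{Q}$.

\begin{definition}\label{def_forest}
Fix a countably infinite set $C$ of labels. A \emph{labelled forest} is a countably infinite disjoint union $T$ of rooted trees of height at most $\omega$, together with subsets $T^c \subseteq T$, for $c \in C$, and a \emph{weight} $w : T \to \omega$. We say that $c$ is a label of $t$ when $t \in T^c$.

Let $V = \mathbb{Q}T$ be the vector space with basis $T$, and let $\pi : V \to V$ send each root to $0$ and every other node to its parent. List the following subspaces of $W = V \oplus V$ as $(W_p : p \text{ an odd prime})$, in an order depending only on $C$:
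$$V \oplus 0, \quad 0 \oplus V, \quad \{(v, v) : v \in V\}, \quad \{(v, \pi v) : v \in V\}, \quad \mathbb{Q}T^c \oplus 0 \;\; (c \in C).$$
Let $\Lambda = \bigoplus_{t \in T} \mathbb{Z}_{(2)} 2^{w(t)} t$, and put:
$$G_2 = \Lambda \oplus \Lambda, \qquad G_p = (\mathbb{Z}_{(p)}T \oplus \mathbb{Z}_{(p)}T) + W_p \;\; (p \text{ odd}), \qquad G(T) = \bigcap_{p \text{ prime}} G_p.$$
\end{definition}

\begin{claim}\label{forest}
Suppose that $G(T)$ embeds into $G(T')$. Then there are rationals $q(t, t')$, for $t \in T$ and $t' \in T'$, such that:
\begin{enumerate}[(1)]
\item for every $t$ there is $t'$ with $q(t, t') \neq 0$;
\item if $q(t, t') \neq 0$, then every label of $t$ is a label of $t'$, and $w(t') \leq w(t) + \nu(q(t, t'))$;
\item if $q(t, t') \neq 0$ and $u$ is a child of $t$, then $t'$ has a child $u'$ with $q(u, u') \neq 0$ and $\nu(q(u, u')) \leq \nu(q(t, t'))$.
\end{enumerate}
\end{claim}

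\begin{proof}
The group $G(T)$ contains $(2^{w(t)}t, 0)$ and $(0, 2^{w(t)}t)$ for all $t$, so the embedding extends to an injective linear map $\varphi : W \to W'$. For odd $p$, the space $W'_p$ is spanned by part of a basis of the free abelian group $\mathbb{Z}T' \oplus \mathbb{Z}T'$. Hence $G'_p / W'_p$ is a free $\mathbb{Z}_{(p)}$-module, and so $\bigcap_k p^k G'_p = W'_p$. If $v \in W_p \cap G(T)$, then $p^{-k} v \in G(T)$ for all $k$, whence $\varphi(v) \in W'_p$. It follows that $\varphi(W_p) \subseteq W'_p$.

By the choice of the subspaces, $\varphi = \psi \oplus \psi$ for an injective linear map $\psi$ such that $\psi \pi = \pi \psi$ and $\psi(\mathbb{Q}T^c) \subseteq \mathbb{Q}(T')^c$ for all $c$. Write $\psi(t) = \sum_{t'} q(t, t') t'$. Then (1) and the first half of (2) are clear. The second half of (2) holds because $\psi(2^{w(t)}t) \in \Lambda'$. In (3) we have $\pi \psi(u) = \psi(t)$, so $q(t, t')$ is the sum of the $q(u, u')$ over the children $u'$ of $t'$. One of the non-zero terms has valuation at most that of the sum.
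\end{proof}

\section{Functoriality}\label{S3}

\begin{definition}
Let $P$ be a countably infinite set and $H \leq \Sym(P)$. We define a category $\mathcal{C} = \mathcal{C}(P, H)$.
\begin{enumerate}[(1)]
\item An object is a countable set $D$ with a map $\rho : D \to P$ and a subset $I(D)$. The points of $I(D)$ are called \emph{special} and the others \emph{ordinary}. Every fibre of $\rho$ is required to contain infinitely many ordinary points.
\item A morphism $f : D \to D'$ is an injection which sends ordinary points to ordinary points and satisfies $\rho f = h \rho$ for some (necessarily unique) $h \in H$. A special point may be sent to a point of either kind.
\item For $J \subseteq I(D)$, the object $D_J$ consists of $J$ and all the ordinary points of $D$.
\end{enumerate}
\end{definition}

\begin{definition}
Let $M$ be a functor from $\mathcal{C}$ to the modules over a ring $R$.
\begin{enumerate}[(1)]
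\item A set $s \subseteq D$ \emph{supports} $m \in M(D)$ if $M(f)m = M(g)m$ whenever $f, g : D \to D'$ agree on $s$. We say that $M$ has \emph{finite supports} if every element of every $M(D)$ is supported by a finite set.
\item $\overline{M}(D)$ is the quotient of $M(D)$ by the sum, over $i \in I(D)$, of the images of the maps $M(D \setminus \{i\}) \to M(D)$ induced by inclusion.
\end{enumerate}
\end{definition}

The isomorphism type of $\overline{M}(D)$ depends only on that of $D$. The next claim is the heart of the paper.

\begin{claim}\label{decomposition}
If $M$ has finite supports, then for every object $D$ we have:
$$M(D) \cong \bigoplus \{\overline{M}(D_J) : J \subseteq I(D) \text{ finite}\}.$$
\end{claim}

\begin{proof}
Let $I = I(D)$. For $J \subseteq I$ let $\iota_J : D_J \to D$ be the inclusion and let $M_J$ be the image of $M(\iota_J)$. For $i \in I$ and $n < \omega$ choose a set
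$$\Omega_{i,n} = \{d_{i,n,k} : k < \omega\}$$
of ordinary points in the same fibre as $i$, in such a way that all the $d_{i,n,k}$ are distinct. We define two endomorphisms of $D$:
\begin{itemize}
\item $\sigma_{i,n}$ sends $d_{i,n,k}$ to $d_{i,n,k+1}$, for all $k$, and fixes every other point;
\item $\tau_{i,n}$ sends $i$ to $d_{i,n,0}$, and agrees with $\sigma_{i,n}$ at every other point.
\end{itemize}
Both map the set $\{i\} \cup \bigcup_n \Omega_{i,n}$ into itself and are the identity outside it. Hence maps with different first indices commute. Clearly all the $\sigma_{i,n}$ commute as well. We use the same letters for the induced endomorphisms of $M(D)$.
\begin{enumerate}
\item[$(\star_1)$] If $J \subseteq I$ and $s \subseteq D_J$ is finite, then some morphism $g : D \to D_J$ fixes $s$ pointwise.
\end{enumerate}
[Why? For each $i \in I \setminus J$ choose $n(i)$ with $\Omega_{i,n(i)} \cap s = \emptyset$, and apply all the $\tau_{i,n(i)}$ simultaneously.]
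\begin{enumerate}
\item[$(\star_2)$] Each $M(\iota_J)$ is injective, and $M(D) = \bigcup \{M_J : J \subseteq I \text{ finite}\}$.
\end{enumerate}
[Why? If $m \in M(D_J)$ has finite support $s$ and $g$ is as in $(\star_1)$, then $M(g)M(\iota_J)m = m$. If $m \in M(D)$ has finite support $s$, apply $(\star_1)$ with $J = s \cap I$ to get $m = M(\iota_J)M(g)m$.]

\smallskip
Let $\Delta_{i,n} = \prod_{k < n} (1 - \sigma_{i,k}) \in \mrm{End}_R(M(D))$, so that $\Delta_{i,0} = 1$.
\begin{enumerate}
\item[$(\star_3)$] For every $m \in M(D)$ we have $\Delta_{i,n} m = 0$ for all large $n$.
\end{enumerate}
[Why? Let $s$ be a finite support of $m$ and let $n > |s|$. Some $\Omega_{i,k}$ with $k < n$ misses $s$, and then $(1 - \sigma_{i,k})m = 0$. The factors of $\Delta_{i,n}$ commute.]

\smallskip
By $(\star_3)$ the following series has only finitely many non-zero terms at each element of $M(D)$, and so it defines an $R$-linear endomorphism of $M(D)$:
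$$e_i = \sum_{n < \omega} \tau_{i,n} \Delta_{i,n}.$$
\begin{enumerate}
\item[$(\star_4)$] For $J \subseteq I$ we have $e_i M_J \subseteq M_{J \setminus \{i\}}$.
\end{enumerate}
[Why? The term $\tau_{i,n}\Delta_{i,n}$ is an integer combination of maps $\tau_{i,n}\sigma$, where $\sigma$ is a product of some of the $\sigma_{i,k}$. Each morphism $\tau_{i,n} \sigma \iota_J$ factors through $\iota_{J \setminus \{i\}}$.]
\begin{enumerate}
\item[$(\star_5)$] If $i \notin J$, then $e_i$ is the identity on $M_J$.
\end{enumerate}
[Why? With $\sigma$ as above, $i$ is not in the range of $\sigma\iota_J$, and so $\tau_{i,n}\sigma\iota_J = \sigma_{i,n}\sigma\iota_J$. Therefore, for $m \in M_J$:
$$e_i m = \sum_{n < \omega} \sigma_{i,n}\Delta_{i,n} m = \sum_{n < \omega} (\Delta_{i,n} - \Delta_{i,n+1}) m = m,$$
where the last equality is by $(\star_3)$.]
\begin{enumerate}
\item[$(\star_6)$] The $e_i$ are commuting idempotents.
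\end{enumerate}
[Why? The range of $e_i$ lies in $M_{I \setminus \{i\}}$ by $(\star_4)$, and $e_i$ is the identity there by $(\star_5)$. If $i \neq j$, then each term of $e_i$ commutes with each term of $e_j$. As the sums are pointwise finite, $e_i$ commutes with each term of $e_j$, and hence with $e_j$.]

\smallskip
For finite $J \subseteq I$ let:
$$C_J = \{m \in M(D) : e_i m = 0 \text{ for } i \in J, \text{ and } e_i m = m \text{ for } i \in I \setminus J\}.$$
\begin{enumerate}
\item[$(\star_7)$] For finite $S \subseteq I$ we have $M_S = \bigoplus_{J \subseteq S} C_J$.
\end{enumerate}
To prove $(\star_7)$, consider the maps $p_J = \prod_{i \in J}(1 - e_i) \prod_{i \in S \setminus J} e_i$, for $J \subseteq S$. They are orthogonal idempotents with sum $1$, and $p_J$ is the identity on $C_J$. So the sum in $(\star_7)$ is direct. If $m \in M_S$, then $p_J m \in C_J$ by $(\star_5)$ and $(\star_6)$, which gives one inclusion. For the other, let $m \in C_J$ with $J \subseteq S$. By $(\star_2)$, $m \in M_{S'}$ for some finite $S'$. Then $(\star_4)$ gives $m = \prod_{i \in S' \setminus J} e_i \, m \in M_{S' \cap J} \subseteq M_S$.

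By $(\star_2)$ and $(\star_7)$, $M(D)$ is the direct sum of all the $C_J$. By $(\star_7)$ again, $C_J \cong M_J / \sum_{i \in J} M_{J \setminus \{i\}}$. This quotient is isomorphic to $\overline{M}(D_J)$, since $M(\iota_J)$ is injective.
\end{proof}

\begin{definition}
For $Q \subseteq P$, let $D[Q]$ be the object with ordinary points $P \times \omega \times \{0\}$, special points $Q \times \omega \times \{1\}$, and $\rho$ the first projection. We say that $Q$ is \emph{thick} if every finite subset of $P$ is mapped into $Q$ by some $h \in H$.
\end{definition}

Notice that $D[Q] \cong D[Q']$ if and only if $Q' = h(Q)$ for some $h \in H$.

\begin{claim}\label{thick}
If $M$ has finite supports and $Q, Q'$ are thick, then $M(D[Q]) \cong M(D[Q'])$.
\end{claim}

\begin{proof}
An object is determined up to isomorphism by the $H$-orbit of the function which counts the special points in each fibre. Hence, for thick $Q$, every object with a finite non-empty set of special points is isomorphic to $D[Q]_J$ for exactly $\aleph_0$ finite sets $J$. The object without special points arises once, for $J = \emptyset$. The same holds for $Q'$. So the two direct sums given by \ref{decomposition} have the same summands with the same multiplicities.
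\end{proof}

A Borel functor acts only on isomorphisms. In order to apply \ref{thick} to it, we represent special and ordinary points by structures which its formulas cannot tell apart.

\begin{claim}\label{collapse}
Let $\K$ be a Borel class on which isomorphism is not Borel, let $P$ be a countably infinite structure, and let $H = \mrm{Aut}(P)$. Regard each $D \in \mathcal{C}(P, H)$ as a structure, with the equivalence relation $\rho(d) = \rho(d')$ and the relations of $P$ pulled back along $\rho$, but with no predicate for $I(D)$. Let $\K_P$ be a Borel class containing copies of all sums of members of $\K^+$ over such structures $D$. Let $F$ be a Borel functor from $\K_P$ to the modules over a countable ring $R$. Then there is a Borel map $Q \mapsto X_Q$ from the subsets of $P$ to $\K_P$ such that:
\begin{enumerate}[(1)]
\item $X_Q \cong X_{Q'}$ if and only if $Q' = h(Q)$ for some $h \in H$;
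\item $F(X_Q) \cong F(X_{Q'})$ whenever $Q$ and $Q'$ are thick.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\Theta$ be given by \ref{chen}, and let $\alpha < \omega_1$ bound the quantifier ranks of its formulas. By \ref{standard}(2) there are $B, B' \in \K$ with $B \equiv_\alpha B'$ and $B \not\cong B'$. Let $A$ be the sum of $\aleph_0$ copies of $B$, and let $U$ be obtained from $A$ by adding one summand $B'$. Then $A$ and $U$ are copies of members of $\K^+$, and $A \not\cong U$. By \ref{sum} we have $A \preccurlyeq_\alpha U$, and in particular $A \equiv_\alpha U$.

For $D \in \mathcal{C}(P, H)$ let $X(D) = \sum_{d \in D} X_d$, where $X_d = A$ if $d$ is special and $X_d = U$ if $d$ is ordinary. Let $X_Q = X(D[Q])$. An isomorphism $X(D) \to X(D')$ induces a bijection $D \to D'$ lying over an automorphism of $P$. This bijection respects the two kinds of points, because $A \not\cong U$. So $X(D) \cong X(D')$ if and only if $D \cong D'$ in $\mathcal{C}(P, H)$, which gives (1).

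Let $f : D \to D'$ be a morphism. As $f$ sends ordinary points to ordinary points and $A \subseteq U$, it induces the map $X(f) : (d, a) \mapsto (f(d), a)$ from $X(D)$ to $X(D')$. All fibres are countably infinite, so every finite restriction of $f$ extends to an isomorphism of the index structures. By \ref{sum}, $X(f)$ is $\alpha$-elementary, and so it preserves the formulas of $\Theta$. Hence it induces an $R$-linear map $\Theta(X(D)) \to \Theta(X(D'))$, which sends the class of a tuple to the class of its image. In this way $M(D) = \Theta(X(D))$ becomes a functor on $\mathcal{C}(P, H)$. It has finite supports, since the class of a tuple is supported by the set of indices occurring in it. Now (2) follows from \ref{thick}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $P = [\omega]^2$, with the relation $p \cap p' \neq \emptyset$. The infinite maximal cliques of this relation are the sets $\{p : v \in p\}$, for $v < \omega$. So $H = \mrm{Aut}(P)$ is $\Sym(\omega)$ in its natural action. For $\Gamma \in \Graphs$ let $Q_\Gamma \subseteq P$ be the edge set of the disjoint union of $\Gamma$, placed on the even numbers, and the complete graph on the odd numbers. Then $Q_\Gamma$ is thick. By counting the connected components of each isomorphism type, we see that $Q_\Gamma$ and $Q_{\Gamma'}$ lie in the same $H$-orbit if and only if $\Gamma \cong \Gamma'$.

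In case (1), let $\K = \Graphs$, on which isomorphism is not Borel. Let $\K_P$ be the class of all structures with domain $\omega$ in the language of the sums in \ref{collapse}. This language is finite, so by \ref{standard}(4) there is a functorial reduction $\Phi : \K_P \to \Graphs$. Apply \ref{collapse} to $F \circ \Phi$, and put $\mathbf{B}(\Gamma) = \Phi(X_{Q_\Gamma})$.

In case (2), define a graph $Y(D)$ for each $D \in \mathcal{C}(P, H)$. Its vertices are the natural numbers, the points of $D$, and a new vertex $d^*$ for each ordinary $d$. Each $d \in D$ is joined to the two members of $\rho(d)$, and also to $d^*$ if $d$ is ordinary. There are no other edges. A morphism $f : D \to D'$ lying over $h \in \Sym(\omega)$ induces an embedding $Y(D) \to Y(D')$, given by $v \mapsto h(v)$, $d \mapsto f(d)$ and $d^* \mapsto f(d)^*$. So $M(D) = F(Y(D))$ is a functor.

Since $F$ preserves direct limits of chains, each $m \in M(D)$ comes from $F(Y_0)$ for some finite $Y_0 \subseteq Y(D)$. The restriction to $Y_0$ of the induced embedding depends only on the restriction of $f$ to a fixed finite set. Indeed, $h(v)$ is determined by the values of $f$ at two points lying over distinct pairs which contain $v$. Thus $M$ has finite supports.

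Put $\mathbf{B}(\Gamma) = Y(D[Q_\Gamma])$. By \ref{thick} all the modules $F(\mathbf{B}(\Gamma))$ are isomorphic. Finally, $\mathbf{B}$ is a Borel reduction. In $Y(D[Q])$ the natural numbers are the vertices of infinite degree, and two of them form a pair in $Q$ if and only if they have a common neighbour of degree two.
\end{proof}

\section{Sharpness}\label{S4}

\begin{claim}\label{hjorth}
If isomorphism on a Borel class $\K$ is Borel, then $\K$ reduces functorially to $\TFAB$.
\end{claim}

\begin{proof}
Fix $\alpha < \omega_1$ such that $\equiv_\alpha$ is isomorphism on $\K$. For $X \in \K$ we define a labelled forest $T_X$ with weight $0$. Its nodes are the non-empty finite sequences
$$((\beta_0, \bar a_0), \dots, (\beta_k, \bar a_k)),$$
where $\alpha \geq \beta_0 > \dots > \beta_k$, $\bar a_j \in \omega^{<\omega}$ and $\mrm{lg}(\bar a_{j+1}) = \mrm{lg}(\bar a_j) + 1$. We do not require $\bar a_{j+1}$ to extend $\bar a_j$. The parent of a node is obtained by deleting its last term. The displayed node has the following labels:
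\begin{enumerate}[(i)]
\item the pair $(\beta_k, \mrm{lg}(\bar a_k))$;
\item every atomic or negated atomic formula true of $\bar a_k$ in $X$;
\item if $k > 0$, the label ``yes'' if $(X, \bar a_{k-1} b) \equiv_{\beta_k} (X, \bar a_k)$ for some $b \in X$, and the label ``no'' otherwise.
\end{enumerate}
The underlying forest, and so the space $W$ of \ref{def_forest}, does not depend on $X$, and $\Sym(\omega)$ acts on it. The map $X \mapsto G(T_X) \subseteq W$ is Borel and equivariant. Hence it defines a Borel functor.

Suppose that $G(T_X) \cong G(T_Y)$. Apply \ref{forest} in both directions. For nodes $t$ and $t'$ on opposite sides, write $t \to t'$ if the corresponding coefficient $q(t, t')$ is non-zero. We prove by induction on $\beta \leq \alpha$:
\begin{enumerate}
\item[$(*_\beta)$] If $t \to t'$ and $t$ ends with $(\beta, \bar a)$, then $t'$ ends with some $(\beta, \bar a')$ such that $\bar a \equiv_\beta \bar a'$.
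\end{enumerate}
Notice that $(*_\gamma)$, applied to roots, shows by \ref{forest}(1) that every tuple of either structure is $\equiv_\gamma$-equivalent to a tuple of the other.

For the inductive step we may assume that $t \in T_X$. By the labels (i) and (ii), $t'$ ends with some $(\beta, \bar a')$, where $\bar a'$ has the same atomic type as $\bar a$. Let $\gamma < \beta$, and let $\bar c \in X$ have length $\mrm{lg}(\bar a) + 1$. By \ref{forest}(3) and $(*_\gamma)$ we have $t^\frown(\gamma, \bar c) \to {t'}^\frown(\gamma, \bar c')$ for some $\bar c' \equiv_\gamma \bar c$. These two nodes have the same label (iii). Therefore:
$$\exists b \in X \; (\bar a b \equiv_\gamma \bar c) \;\Leftrightarrow\; \exists b' \in Y \; (\bar a' b' \equiv_\gamma \bar c).$$
Given $b \in X$, we use this with $\bar c = \bar a b$. Given $b' \in Y$, we use it with a tuple $\bar c \in X$ such that $\bar c \equiv_\gamma \bar a' b'$, which exists by the remark above. This proves $(*_\beta)$.

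Applying $(*_\alpha)$ to the root $(\alpha, \emptyset)$ gives $X \equiv_\alpha Y$, and so $X \cong Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(2)]
Two members of $\K^+$ are isomorphic if and only if each summand of either one occurs, up to isomorphism, equally often in both. So (a) passes from $\K$ to $\K^+$, and (a) implies (b) by \ref{hjorth}. Clearly (b) implies (c).

Suppose that (a) fails, and let $F$ be a Borel functor from $\K^{+++}$ to the modules over a countable ring. Apply \ref{collapse} with $P$ the set $\omega$ without structure and $\K_P = \K^{+++}$. The sets $\omega$ and $\omega \setminus \{0\}$ are thick and lie in different orbits of $\Sym(\omega)$. So $F$ is not a reduction, and (c) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(1)]
An abelian variety of groups is not functorially Borel complete, by Theorem~\ref{main} with $R = \mathbb{Z}$. Let $\mathfrak{V}$ be a variety containing a non-abelian group.
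\begin{enumerate}
\item[$(*_1)$] There is a countable non-abelian $L \in \mathfrak{V}$ such that $C_L(N) = Z(L)$ for every non-abelian normal subgroup $N$ of $L$.
\end{enumerate}
If $\mathfrak{V}$ contains a finite non-abelian group, take one of least order. Its proper subgroups are abelian, so it satisfies $(*_1)$. Otherwise, take a non-abelian group $\langle b, c \rangle \in \mathfrak{V}$, and let $L$ be its quotient by a normal subgroup maximal among those not containing $[b, c]$. Every non-trivial normal subgroup of $L$ then contains $[L, L]$. If $N$ is normal and non-abelian and $C_L(N) \neq 1$, then $[L, L] \leq N \cap C_L(N)$ is abelian. But finitely generated metabelian groups are residually finite \cite{Hall}, so $L$ has a finite non-abelian quotient, a contradiction. Thus $C_L(N) = 1 = Z(L)$, and $(*_1)$ holds.

Fix such an $L$ and an element $a \in L \setminus Z(L)$.
\begin{enumerate}
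\item[$(*_2)$] It suffices to reduce functorially to $\mathfrak{V}$ the triangle-free graphs in which every vertex has degree at least two.
\end{enumerate}
[Why? Given a graph on $\omega$, replace each edge by a path of length two and each non-edge by a path of length three. This is a functorial reduction, as the old vertices are those of infinite degree.]

\smallskip
Let $\Gamma$ be as in $(*_2)$. Let $\Sigma \subseteq [\omega]^{1} \cup [\omega]^2$ consist of all singletons and of the edges of $\Gamma$, and let $\Omega = \Sigma \times \omega$. We call $\{p\} \times \omega$ the \emph{block} of $p \in \Sigma$. For $v < \omega$ let $S_v$ be the union of the blocks of all $p \ni v$. Let $a_v \in L^\Omega$ be equal to $a$ on $S_v$ and to $1$ elsewhere. For $x \in \Omega$ let $L_x$ be the copy of $L$ at the coordinate $x$. We define:
$$G = G_\Gamma = \langle L_x, a_v : x \in \Omega, \; v < \omega \rangle \leq L^\Omega.$$
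This is a countably infinite group in $\mathfrak{V}$. It is the quotient, by restriction of coordinates, of the group defined in the same way from the complete graph. The kernel depends on $\Gamma$ in a Borel and equivariant way, so $\Gamma \mapsto G_\Gamma$ is a Borel functor. It remains to recover $\Gamma$ from $G$. Let:
$$\mrm{supp}(g) = \{x \in \Omega : g(x) \notin Z(L)\}, \qquad \mathcal{S} = \{\mrm{supp}(g) : g \in G\}.$$
\begin{enumerate}
\item[$(*_3)$] The group $G$ determines the set system $(\Omega, \mathcal{S})$ up to isomorphism.
\end{enumerate}
To see this, let $N_x = \{g \in G : \mrm{supp}(g) \subseteq \{x\}\}$. This subgroup is normal and non-abelian, and it is the centralizer in $G$ of $\bigcup_{y \neq x} L_y$. Let $N$ be any non-abelian normal subgroup of $G$ which is a centralizer, so that $N = C_G(C_G(N))$. For some $x$, the projection of $N$ to the coordinate $x$ is a non-abelian normal subgroup of $L$. By $(*_1)$ the projection of $C_G(N)$ to that coordinate is central, and so $N_x \leq N$. The $N_x$ are pairwise incomparable, so they are exactly the minimal non-abelian normal centralizers of $G$. Finally, $x \in \mrm{supp}(g)$ if and only if $g$ does not centralize $N_x$. This proves $(*_3)$.

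Every $g \in G$ agrees, at all but finitely many coordinates, with a finite product $\prod_v a_v^{n_v}$. Such a product has the constant value $\prod_{v \in p} a^{n_v}$ on the block of $p$. For $p \in \Sigma$ let $\mathcal{S}_p$ be the set of those $S \in \mathcal{S}$ which contain a cofinite part of the block of $p$. Since $S_v \in \mathcal{S}_p$ if and only if $v \in p$, the sets $\mathcal{S}_p$ are non-empty and distinct.
\begin{enumerate}
\item[$(*_4)$] The sets $\mathcal{S}_p$ are exactly the non-empty sets of the form $\mathcal{S} \cap \mathcal{U}$, where $\mathcal{U}$ is a non-principal ultrafilter on $\Omega$.
\end{enumerate}
[Why? If $\mathcal{U}$ contains the block of $p$, then $\mathcal{S} \cap \mathcal{U} = \mathcal{S}_p$. Suppose that $\mathcal{U}$ contains no block and meets $\mathcal{S}$. Each support is covered by a finite set and finitely many of the $S_v$, so $S_v \in \mathcal{U}$ for some $v$. A finite product $\prod_u a_u^{n_u}$ has the value $a^{n_v}$ on all but finitely many of the blocks in $S_v$. Hence $\mathcal{S} \cap \mathcal{U} = \mathcal{S}_{\{v\}}$.]

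\smallskip
Call a three-element set $\{p, p', p''\} \subseteq \Sigma$ \emph{dependent} if no member of $\mathcal{S}$ lies in exactly one of $\mathcal{S}_p$, $\mathcal{S}_{p'}$, $\mathcal{S}_{p''}$. By $(*_3)$ and $(*_4)$, the group $G$ determines $\Sigma$ with its dependent sets, up to isomorphism.
\begin{enumerate}
\item[$(*_5)$] The dependent sets are the sets $\{\{u\}, \{v\}, \{u, v\}\}$, where $\{u, v\}$ is an edge of $\Gamma$.
\end{enumerate}
[Why? If two of $a^{n_u}$, $a^{n_v}$, $a^{n_u + n_v}$ are central, then so is the third, so these sets are dependent. Conversely, if $\{p, p', p''\}$ is dependent, then the sets $S_v$ show that no vertex lies in exactly one of $p, p', p''$. The only other triples with this property consist of the edges of a triangle, and $\Gamma$ has no triangles.]

\smallskip
So the vertices of $\Gamma$ correspond to the members of $\Sigma$ lying in at least two dependent sets, and two vertices are adjacent if and only if they lie in a common dependent set. Hence $G_\Gamma$ determines $\Gamma$.
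\end{proof}

\section{Quasi-isomorphism is a complete analytic equivalence relation}\label{S5}

\begin{proof}[Proof of Theorem~\ref{quasi}]
Quasi-isomorphism is analytic by its definition, so it suffices to prove the second assertion. Fix a closed set $Z \subseteq 2^\omega \times 2^\omega \times \omega^\omega$ whose projection to the first two coordinates is $E$. Let $Z_n = \{z {\restriction} n : z \in Z\}$, where restriction is taken coordinatewise. For a set $S$ we write $\mathbb{F}_2[S]$ for the vector space over the two-element field with basis $([s] : s \in S)$.

Let $T$ be the forest whose $n$-th level is the countable set $\mathbb{F}_2[Z_n]$. The parent map from level $n+1$ to level $n$ is the $\mathbb{F}_2$-linear map induced by restriction. The weight $w(t)$ is the number of basis vectors occurring in $t$. Notice that the weight of a node is at least the weight of its parent. Let $\partial : \mathbb{F}_2[Z_n] \to \mathbb{F}_2[2^n]$ be the linear map with $\partial[(u, v, s)] = [u] + [v]$.

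For $x \in 2^\omega$, let $T_x$ be the forest $T$ with the weight $w$, where a node $t$ of level $n$ has the single label
$$(n, \; [x {\restriction} n] + \partial t).$$
Let $G_x = G(T_x)$. These groups are infinite subgroups of one countable vector space $W$, and the map $x \mapsto G_x$ is Borel.
\begin{enumerate}
\item[$(*_1)$] If $x E y$, then $G_x$ and $G_y$ are quasi-isomorphic.
\end{enumerate}
Choose $z = (x, y, s) \in Z$, and for $t$ of level $n$ let $\theta(t) = t + [z {\restriction} n]$, computed in $\mathbb{F}_2[Z_n]$. Then $\theta$ is an automorphism of the forest $T$. It carries the labels of $T_x$ to those of $T_y$, because
$$[y {\restriction} n] + \partial \theta(t) = [y {\restriction} n] + \partial t + [x {\restriction} n] + [y {\restriction} n] = [x {\restriction} n] + \partial t.$$
Also, $\theta$ changes each weight by exactly one. Let $\hat\theta$ be the induced automorphism of $W$. In the notation of \ref{def_forest}, for each odd $p$ it maps the group $G_p$ of $T_x$ onto the group $G_p$ of $T_y$. The group $G_2$ is common to both, and $2\hat\theta$ and $2\hat\theta^{-1}$ map it into itself. Thus $2\hat\theta : G_x \to G_y$ and $2\hat\theta^{-1} : G_y \to G_x$ are homomorphisms, and both composites are multiplication by $4$. This proves $(*_1)$.

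Quasi-isomorphic torsion-free groups embed into each other, so it remains to prove:
\begin{enumerate}
\item[$(*_2)$] If $G_x$ embeds into $G_y$, then $x E y$.
\end{enumerate}
Let $q$ be given by \ref{forest}. Let $o_n \in T$ be the zero vector of $\mathbb{F}_2[Z_n]$. The nodes $o_n$ form a branch, they have weight $0$, and the label of $o_n$ in $T_x$ is $(n, [x {\restriction} n])$. By \ref{forest}(1) there is $t_0$ with $q(o_0, t_0) \neq 0$. Let $N = \nu(q(o_0, t_0))$. By \ref{forest}(3) we can choose recursively a child $t_{n+1}$ of $t_n$ such that $q(o_n, t_n) \neq 0$ and $\nu(q(o_n, t_n)) \leq N$ for all $n$. By \ref{forest}(2) we then have:
\begin{enumerate}
\item[$(*_{2.1})$] $t_n$ has level $n$, $\;w(t_n) \leq N$, and $[y {\restriction} n] + \partial t_n = [x {\restriction} n]$.
\end{enumerate}
The weights $w(t_n)$ are non-decreasing and bounded, so they have a constant value $k$ from some $n_0$ on.
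\begin{enumerate}
\item[$(*_{2.2})$] There are $z_j = (x_j, y_j, s_j) \in Z$, for $j < k$, such that $t_n = \sum_{j < k} [z_j {\restriction} n]$ for all $n \geq n_0$.
\end{enumerate}
[Why? Let $n \geq n_0$. Each of the $k$ members of $Z_n$ occurring in $t_n$ is the restriction of one of the $k$ members of $Z_{n+1}$ occurring in $t_{n+1}$. So restriction is a bijection between these two sets. The resulting $k$ threads have limits in $Z$, as $Z$ is closed.]

\smallskip
Take $n \geq n_0$ so large that restriction to $n$ is injective on the finite set $\{x, y\} \cup \{x_j, y_j : j < k\}$. Then $(*_{2.1})$ and $(*_{2.2})$ give the following equation in $\mathbb{F}_2[2^\omega]$:
$$[x] + [y] = \sum_{j < k} ([x_j] + [y_j]).$$
Apply the linear functional which sends $[x']$ to $1$ if $x' E x$ and to $0$ otherwise. It vanishes on the right-hand side, since $x_j E y_j$ for all $j < k$. Hence it takes the value $1$ at $[y]$, that is, $x E y$.
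\end{proof}

\begin{thebibliography}{99}

\bibitem{CT} F. Calderoni and S. Thomas. \emph{The bi-embeddability relation for countable abelian groups}. Trans. Amer. Math. Soc. \textbf{371} (2019), 2237--2254.

\bibitem{Chen} R. Chen. \emph{Borel functors, interpretations, and strong conceptual completeness for $\mathcal{L}_{\omega_1\omega}$}. Trans. Amer. Math. Soc. \textbf{372} (2019), 8955--8983.

\bibitem{Coskey} S. Coskey. \emph{The classification of torsion-free abelian groups of finite rank up to isomorphism and up to quasi-isomorphism}. arXiv:0902.1218.

\bibitem{CHT} G. Crittenden and M. Harrison-Trainor. \emph{On the Borel completeness of torsion-free abelian groups and a Slaman--Wehner degree spectrum}. arXiv:2610.05451.

\bibitem{Dai} X. Dai, W. Deng, Y. Shi, T. Wu and Y. Yang. \emph{Topological isomorphism of procountable groups is universal analytic}. arXiv:2609.20890.

\bibitem{DM} R. Downey and A. Montalb\'an. \emph{The isomorphism problem for torsion-free abelian groups is analytic complete}. J. Algebra \textbf{320} (2008), 2291--2300.

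\bibitem{EM} S. Eilenberg and S. Mac Lane. \emph{On the groups $H(\Pi, n)$, II}. Ann. of Math. (2) \textbf{60} (1954), 49--139.

\bibitem{FLR} V. Ferenczi, A. Louveau and C. Rosendal. \emph{The complexity of classifying separable Banach spaces up to isomorphism}. J. Lond. Math. Soc. (2) \textbf{79} (2009), 323--345.

\bibitem{FS} H. Friedman and L. Stanley. \emph{A Borel reducibility theory for classes of countable structures}. J. Symb. Log. \textbf{54} (1989), 894--914.

\bibitem{Gao} S. Gao. \emph{Invariant Descriptive Set Theory}. CRC Press, 2009.

\bibitem{GNP} S. Gao, A. Nies and G. Paolini. \emph{Classification of Polish ultrametric spaces and non-Archimedean Polish groups}. arXiv:2512.12256.

\bibitem{Hall} P. Hall. \emph{On the finiteness of certain soluble groups}. Proc. London Math. Soc. (3) \textbf{9} (1959), 595--622.

\bibitem{HTMM} M. Harrison-Trainor, R. Miller and A. Montalb\'an. \emph{Borel functors and infinitary interpretations}. J. Symb. Log. \textbf{83} (2018), 1434--1456.

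\bibitem{Hj} G. Hjorth. \emph{The isomorphism relation on countable torsion free abelian groups}. Fund. Math. \textbf{175} (2002), 241--257.

\bibitem{Hodges} W. Hodges. \emph{Model Theory}. Cambridge University Press, 1993.

\bibitem{Jon} B. J\'onsson. \emph{On direct decompositions of torsion-free abelian groups}. Math. Scand. \textbf{7} (1959), 361--371.

\bibitem{KL} A. S. Kechris and A. Louveau. \emph{The classification of hypersmooth Borel equivalence relations}. J. Amer. Math. Soc. \textbf{10} (1997), 215--242.

\bibitem{LU} M. C. Laskowski and D. S. Ulrich. \emph{A proof of the Borel completeness of torsion-free abelian groups}. Preprint, 2022.

\bibitem{LU2} M. C. Laskowski and D. S. Ulrich. \emph{Borel completeness of $R$-modules when $R$ fails the DCC on pp-definable subgroups}. arXiv:2608.24737.

\bibitem{Lup} M. Lupini. \emph{Polish groupoids and functorial complexity}. Trans. Amer. Math. Soc. \textbf{369} (2017), 6683--6723.

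\bibitem{Mekler} A. H. Mekler. \emph{Stability of nilpotent groups of class 2 and prime exponent}. J. Symb. Log. \textbf{46} (1981), 781--788.

\bibitem{PS} G. Paolini and S. Shelah. \emph{Torsion-free abelian groups are Borel complete}. Ann. of Math. (2) \textbf{199} (2024), 1177--1224.

\bibitem{PS2} G. Paolini and S. Shelah. \emph{Torsion-free abelian groups are faithfully Borel complete and pure embeddability is a complete analytic quasi-order}. arXiv:2312.04162.

\bibitem{Prz} A. J. Prze\'zdziecki. \emph{An almost full embedding of the category of graphs into the category of abelian groups}. Adv. Math. \textbf{257} (2014), 527--545.

\bibitem{SU} S. Shelah and D. Ulrich. \emph{Torsion-free abelian groups are consistently $a\Delta^1_2$-complete}. arXiv:1804.08152.

\bibitem{Thomas} S. Thomas. \emph{The classification problem for torsion-free abelian groups of finite rank}. J. Amer. Math. Soc. \textbf{16} (2003), 233--258.

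\end{thebibliography}

\end{document}
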